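# Reaching the sharp detection threshold with knockoffs using only their signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The knockoff filter controls the false discovery rate (FDR) at level $\alpha$, but it needs $(\nu+1)/\alpha$ positive statistics to outweigh $\nu$ negative ones. In particular, it cannot report fewer than $1/\alpha$ variables. We determine how much of this requirement is necessary for procedures that see only the knockoff statistics. Suppose the $s$ relevant variables have the largest statistics in absolute value, and at most $\nu$ of these statistics are negative. As $\alpha\to0$, the sharp threshold for full power is $s=g(\nu)/\alpha$, where $g$ is explicit, $g(0)=1/2$, $g(1)=9/8$ and $g(\nu)-\nu\to-\infty$. A single deterministic filter attains the threshold for every $\nu$. For $\nu=0$, and only then, the threshold can be attained without ever losing a discovery of the original filter. The minimum number of discoveries can therefore be halved at the same nominal level, with no further assumptions, knockoff copies or randomization. We also show that, for independent signs, no procedure with a post-hoc level can improve on the knockoff estimate of the FDR by more than a factor of two, in an expected sense.

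## 1 Introduction

Many variable selection problems have only a handful of relevant variables. Knockoffs (Barber and Candès, 2015; Candès et al., 2018) are attractive in such problems because they turn almost any importance measure into a selection with finite-sample error control. However, the last step of the method can return nothing even when the importance measure has ranked every relevant variable first. This paper studies how far that step can be improved.

### 1.1 Variable selection with knockoff statistics

Let $I_0\subseteq[p]$ be the set of null variables. For a rejection set $R\subseteq[p]$, write
$$\mathrm{FDP}(R)=\frac{|R\cap I_0|}{|R|\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}(R)].$$
A knockoff construction produces statistics $W_1,\dots,W_p$ whose null signs are fair coin flips. Order the variables by decreasing $|W_i|$, and let $P_k$ and $N_k$ count the positive and negative signs among the first $k$. The knockoff+ filter, called BC-knockoff below, finds the largest $k$ with
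$$1+N_k\le\alpha P_k\tag{1}$$
and rejects the variables with positive signs up to that rank.

### 1.2 Motivation of our work

Condition (1) rules out nonempty rejection sets of size less than $1/\alpha$. This is known as the threshold phenomenon. The obvious repair fails: Rajchert and Keich (2023) showed that, for integer $1/\alpha$, replacing the $1$ in (1) by a smaller constant either changes nothing or destroys FDR control.

Existing remedies change the input or the guarantee. Gimenez and Zou (2019) use several jointly exchangeable knockoff copies. Luo et al. (2025) and Lee and Ren (2024) use conditional calibration (Fithian and Lei, 2022) to spend the unused error budget on further model-based tests. Ramdas (2026) uses conditional budgets to improve the p-value version of the filter uniformly. Fischer and Sechidis (2025) keep the input $W$, but report a small set of $r$ variables at the larger, post-hoc level $1/r$. Known limits on power, such as those of Li and Fithian (2021), concern the knockoff construction and the statistics. Two questions about the filter itself remain.

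**(a)** Given only $W$, how many relevant variables are needed for full power under FDR control?

**(b)** Can the threshold be lowered at the original level, deterministically, while keeping every discovery of BC-knockoff?

### 1.3 Contribution

**The sharp threshold.** The answer to (a) is given by
$$g(\nu)=\max_{n\ge1}\ \frac n2\,\mathbb P\{\mathrm{Bin}(n-1,1/2)\le\nu\}.\tag{2}$$
If the cutoff $k$ is chosen from the signs *after* rank $k$, then $1+N_k$ in (1) can be replaced by $g(N_k)$ (Theorem 1). Suppose that $s$ relevant variables lead the ranking, with at most $\nu$ negative signs. As $\alpha\to0$ and $\alpha s\to c$, the minimax power over all valid procedures tends to $\min\{1,c/g(\nu)\}$, and our filter has full power whenever $c>g(\nu)$ (Theorem 2). BC-knockoff has no worst-case power for $c<\nu+1$. Table 1 compares the two requirements.

*Table 1: Positive signs needed to outweigh $\nu$ negative signs.*

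| $\nu$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $g(\nu)$ | $1/2$ | $9/8$ | $7/4$ | $39/16$ | $399/128$ |
| BC-knockoff, $\alpha=0.1$ | 10 | 20 | 30 | 40 | 50 |
| Algorithm 1, $\alpha=0.1$ | 5 | 12 | 18 | 25 | 32 |

**Halving the threshold for free.** The answer to (b) is yes. The simplest version of our second procedure reads as follows.

> Report the discoveries of BC-knockoff if there are any. Otherwise, report the first $\lceil1/(2\alpha)\rceil$ variables, provided that their signs are all positive and that BC-knockoff would still reject nothing if the first negative sign were made positive.

This rule controls the FDR at level $\alpha$ in finite samples (Theorem 3). With five leading positive signals and $\alpha=0.1$, it raises the power from $0.03$ to $0.84$. An adaptive version has power $1-O(\alpha\log(1/\alpha))$ for every number $s\ge1/(2\alpha)$ of such signals, and no valid deterministic procedure can report fewer than $1/(2\alpha)$ variables (Theorem 4). For $\nu\ge1$, attaining the sharp threshold is incompatible with keeping all the original discoveries (Proposition 2).

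**A general limit for post-hoc levels.** Theorem 5 drops the assumption that the signals lead the ranking. For independent signs, it bounds the gain of every post-hoc valid procedure over the population version of $(1+N_k)/P_k$ by a factor of two. This factor is sharp.

### 1.4 Outline

Section 2 fixes the setting. Section 3 derives the sharp threshold, and Section 4 gives the uniform improvement of BC-knockoff. Section 5 treats post-hoc levels and derandomization.

## 2 Preliminaries

### 2.1 The coin-flip property

We use one property of knockoffs.

**Fact 1** (Barber and Candès, 2015, Lemma 1; Candès et al., 2018, Lemma 3.3 and its proof). *Given $|W_1|,\dots,|W_p|$ and the non-null signs, the signs of the nonzero null statistics are independent and uniform on $\{-,+\}$.*

We condition on these quantities throughout. We discard zero statistics and relabel the rest so that $|W_1|\ge\dots\ge|W_p|>0$. Ties are broken by the original index, which can only enlarge the rejection set $R^{\mathrm{BC}}$ of BC-knockoff. Let $\epsilon_i$ be the sign at rank $i$. By convention, ranks beyond $p$ carry negative signs and do not belong to $I_0$.

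A *configuration* consists of $I_0$ and the non-null signs. A *procedure* maps $W$, and possibly independent randomness, to an arbitrary subset of $[p]$. It is *valid* at level $\alpha$ if its FDR is at most $\alpha$ for all magnitudes and configurations.

**Remark 1.** Every configuration occurs in a model-X problem. Let $X$ have independent standard normal entries and take $\tilde X=-X$. Let the response have coordinates $Y_i=1$ for $i\in I_0$ and $Y_i=\eta_i\operatorname{sign}(X_i)$ otherwise, where $\eta_i$ is the desired sign. For constants $a_i>0$, the statistics $W_i=a_iY_i\operatorname{sign}(X_i-\tilde X_i)$ realize the configuration. Our lower bounds therefore apply to every rule that uses only $W$ and controls the FDR for all knockoff statistics.

### 2.2 Post-hoc and fixed levels

A procedure that returns a set $R$ and a data-dependent level $\tilde\alpha>0$ is *post-hoc valid* if
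$$\mathbb E[\mathrm{FDP}(R)/\tilde\alpha]\le1\tag{3}$$
for all magnitudes and configurations (Koning, 2023; Grünwald, 2024; Xu et al., 2025).

There are two ways to return to a fixed level $\alpha$. *Truncation* keeps $R$ if $\tilde\alpha\le\alpha$ and reports nothing otherwise. *Rounding*, as in Xu and Ramdas (2023), keeps $R$ with probability $\min\{1,\alpha/\tilde\alpha\}$. Both keep $R$ with conditional probability at most $\alpha/\tilde\alpha$, so (3) gives $\mathrm{FDR}\le\alpha$.

### 2.3 Leading signals

Let $\mathcal L(s,\nu)$ be the class of configurations in which the non-null ranks are $1,\dots,s$ and at most $\nu$ of their signs are negative. The number of variables $p\ge s$ is arbitrary. The class $\mathcal L(s,0)$ describes a perfect importance measure, so any loss of power there is due to the filter. The worst-case power of a procedure is
$$\pi(s,\nu)=\min_{\mathcal L(s,\nu)}\ \mathbb E\,|R\cap[s]|/s .$$
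The following bound controls the null signs that follow the signals.

**Lemma 1.** *Consider independent signs, each either fair or surely negative. Let $G_j$ count the positive signs before the $j$-th negative one. For $\alpha\le1/4$, an integer $h\ge1$ and real $d$,*
$$\mathbb P(G_{h+j}\ge d+j/\alpha\text{ for some }j\ge0)\le2^{h+1}(2/3)^d .$$

*Proof.* By coupling, we may assume that all signs are fair. Then $\mathbb E(3/2)^{G_j}=2^j$. Apply Markov's inequality and sum over $j$, using $2(2/3)^{1/\alpha}<1/2$. ∎

## 3 The sharp detection threshold

BC-knockoff chooses its cutoff from the same counts that it uses to estimate the error. In this section we use different signs for the two tasks, and we show that the resulting threshold is optimal.

### 3.1 Replace $1+N$ by $g(N)$

Among $n$ fair signs, let $V^+$ and $V^-$ count the positive and negative ones. Put
$$f_\nu(n)=\mathbb E[V^+\mathbb 1\{V^-\le\nu\}]=\sum_{j\le\nu}\binom nj2^{-n}(n-j).\tag{4}$$
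Each sign contributes $\frac12\mathbb P(B_{n-1}\le\nu)$ to this expectation, where $B_n\sim\mathrm{Bin}(n,1/2)$. Hence $g(\nu)=\max_nf_\nu(n)$, and $g$ is nondecreasing.

**Proposition 1.** *The maximum in (2) is attained at some $n\le2\nu+1$, so that $g(\nu)\le\nu+1/2$. As $\nu\to\infty$,*
$$g(\nu)=\nu-(1+o(1))\sqrt{\tfrac12\nu\log\nu}.$$

*Proof.* We have
$$f_\nu(n+1)-f_\nu(n)=\tfrac12\mathbb P(B_{n-1}\le\nu)-\tfrac{n+1}4\mathbb P(B_{n-1}=\nu).$$
For $n\ge2\nu+1$, the first probability is at most $\nu+1$ times the second, so the difference is nonpositive.

For $\gamma>0$, let $n_\gamma=2\lfloor\nu-\gamma\sqrt{\nu\log\nu}\rfloor$. The binomial tail is asymptotic to the normal tail at $o(n^{1/6})$ standard deviations (Feller, 1968, Section VII.6). Therefore $\mathbb P(B_{n_\gamma-1}>\nu)=\nu^{-\gamma^2+o(1)}$.

If $\gamma^2>1/2$, this gives $f_\nu(n_\gamma)=\nu-(\gamma+o(1))\sqrt{\nu\log\nu}$. If $\gamma^2<1/2$, then $f_\nu(n)\le n_\gamma/2$ for $n\le n_\gamma$, and $f_\nu(n)\le(\nu+\frac12)(1-\nu^{-\gamma^2+o(1)})$ for $n_\gamma<n\le2\nu+1$. Both bounds are eventually at most $\nu-\gamma\sqrt{\nu\log\nu}$. ∎

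Call a cutoff $\tau=\tau(\epsilon)$ *blind* if, for every $k$, the event $\{\tau=k\}$ is determined by the signs after rank $k$. A constant cutoff is blind.

To construct an adaptive blind cutoff, let $\ell(k)=\lceil2\log_2(k+1)\rceil$. Call rank $k$ *flagged* if the $\ell(k)$ signs immediately after it are all positive. For $1\le a\le b$, define
$$\tau_{a,b}=\max\big(\{a\}\cup\{k\in[a,b]:k\text{ is flagged}\}\big).\tag{5}$$
This cutoff is blind, since it reads the list from the bottom and stops just above the first long positive run that it meets.

> **Algorithm 1: $g$-knockoff**
>
> **Input:** Level $\alpha$ and knockoff statistics. **Output:** Rejection set $R$.
>
> 1. Compute $\tau=\tau_{1,p}$.
> 2. If $g(N_\tau)\le\alpha P_\tau$, return $R=\{i\le\tau:\epsilon_i=+\}$. Otherwise return $R=\emptyset$.

**Theorem 1.** *Let $\tau\in[p]$ be blind, and fix integers $0\le\nu_k<k$ for $k\in[p]$. Reject the positive signs up to rank $\tau$ if $N_\tau\le\nu_\tau$, reject nothing otherwise, and report*
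$$\tilde\alpha=g(\nu_\tau)/(\tau-\nu_\tau).$$
*This procedure is post-hoc valid. In particular, Algorithm 1 controls the FDR at level $\alpha$, and it does so with any blind cutoff.*

*Proof.* Condition on $\tau=k$. By blindness, the $n$ null signs among the first $k$ are still independent and fair. Let $V^+$ and $V^-$ be their counts. A nonempty output has at least $k-\nu_k$ elements and requires $V^-\le\nu_k$. Thus
$$\mathrm{FDP}/\tilde\alpha\le V^+\mathbb 1\{V^-\le\nu_k\}/g(\nu_k),$$
and the right side has expectation $f_{\nu_k}(n)/g(\nu_k)\le1$.

For the last claim, let $\nu_k$ be the largest $\nu<k$ with $g(\nu)\le\alpha(k-\nu)$, or $0$ if there is none. Since $g$ is nondecreasing, Algorithm 1 is the truncation of this procedure. ∎

### 3.2 No procedure has a lower threshold

We first check that a blind cutoff can locate the end of the signals.

**Lemma 2.** *In any configuration of $\mathcal L(s,\nu)$, we have $\mathbb P(\tau_{a,b}>s)\le1/(s+1)$ whenever $a\le s$. Moreover, $\tau_{1,p}\ge s-(\nu+1)\ell(s)$. If $\nu=0$, then $\tau_{a,b}\ge\min\{b,s-\ell(s)\}$.*

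*Proof.* A rank $k>s$ is flagged with probability at most $(k+1)^{-2}$, and summing gives the first claim. The second is trivial unless $s>(\nu+1)\ell(s)$. In that case, one of the last $\nu+1$ disjoint blocks of length $\ell(s)$ in $[s]$ contains no negative sign, and the rank before this block is flagged. If $\nu=0$, every $k\le s-\ell(s)$ is flagged. ∎

**Theorem 2.** *Let $s'=s-(\nu+1)\ell(s)-\nu$.*

1. *If $s\ge2\nu+1$, every valid procedure, randomized or not, satisfies $\pi(s,\nu)\le\alpha s/g(\nu)$.*
2. *If $\alpha s'\ge g(\nu)$, Algorithm 1 satisfies $\pi(s,\nu)\ge s'/(s+1)$.*
3. *If $s'\ge1$, rounding the procedure of Theorem 1 with $\tau=\tau_{1,p}$ and $\nu_k=\min\{\nu,k-1\}$ gives*
$$\pi(s,\nu)\ge\frac{s'}{s+1}\min\Big\{1,\frac{\alpha s'}{g(\nu)}\Big\}.$$

*Consequently, for fixed $\nu$, $\alpha\to0$ and $\alpha s\to c\in(0,\infty)$, the largest worst-case power of a valid procedure tends to $\min\{1,c/g(\nu)\}$. Algorithm 1, which knows neither $s$ nor $\nu$, has $\pi(s,\nu)\to1$ if $c>g(\nu)$. BC-knockoff has $\pi(s,\nu)\to0$ if $c<\nu+1$.*

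*Proof.* For part 1, let $n\le2\nu+1$ maximize $f_\nu$. Draw a uniformly random $n$-subset $S$ of $[s]$, set $I_0=S\cup\{s+1,\dots,p\}$, and make all non-null signs positive.

Suppose the observed signs have $j$ negatives in $[s]$. These belong to $S$, and the other $n-j$ elements of $S$ are uniformly distributed over the positive ranks in $[s]$. Every rank is therefore null with conditional probability at least $(n-j)/s$. Any nonempty rejection set then has conditional expected FDP at least $(n-j)/s$.

Let $\varphi_j$ be the probability of a nonempty output, given that there are $j$ negative signs in $[s]$. Averaging the FDR bound over $S$ yields
$$\alpha s\ge\sum_{j=0}^n\binom nj2^{-n}(n-j)\,\varphi_j.\tag{6}$$
Given $j$, the negative ranks in $[s]$ form a uniform $j$-subset and the later signs are fair. For $j\le\nu$, this law is a mixture of configurations in $\mathcal L(s,\nu)$, so $\varphi_j\ge\pi(s,\nu)$. Now (4) and (6) give $\alpha s\ge g(\nu)\pi(s,\nu)$.

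For parts 2 and 3, Lemma 2 shows that $s'+\nu\le\tau\le s$ with probability at least $s/(s+1)$. On this event $N_\tau\le\nu$, $P_\tau\ge s'$, and all ranks up to $\tau$ are non-null. Algorithm 1 then rejects if $\alpha s'\ge g(\nu)$, and the level in part 3 is at most $g(\nu)/s'$. This proves both bounds. The first two limits follow because $s'/s\to1$.

Finally, run BC-knockoff on the configuration whose first $\nu$ signs are negative. Define $G_j$ from the signs after rank $s$. A rejection requires $s+G_{j+1}\ge(\nu+1+j)/\alpha$ for some $j\ge0$. If $c<\nu+1$, this has vanishing probability by Lemma 1 with $h=1$ and $d=(\nu+1)/\alpha-s\to\infty$. ∎

## 4 Halving the threshold without losing a discovery

Algorithm 1 can reject less than BC-knockoff, for example when the signals fade gradually into the nulls. We now construct a procedure that always contains $R^{\mathrm{BC}}$. The idea of spending unused error budget comes from conditional calibration. Here the budget is attached to whole sign sequences instead of single hypotheses, and so the signs alone are enough to spend it.

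### 4.1 Where BC-knockoff leaves its budget unused

Let $x_1<x_2<\cdots$ be the ranks with negative signs, including those beyond $p$. There are $x_j-j$ positive signs before $x_j$. Hence BC-knockoff rejects nothing exactly on the event
$$F=\{x_j-j<j/\alpha\text{ for all }j\ge1\}.$$
Outside $F$, let $j^*$ be the largest $j\le N_p+1$ with $x_j-j\ge j/\alpha$. Then $R^{\mathrm{BC}}$ consists of the positive signs before $x_{j^*}$. The post-hoc level of Fischer and Sechidis (2025) for this set is $j^*/|R^{\mathrm{BC}}|\le\alpha$.

Define
$$J(\epsilon)=\max\big(\{0\}\cup\{j\ge1:x_{j+1}-j\ge j/\alpha\}\big),$$
$$C=\{J\ge2\}\cup\{J=1,\ x_1\in I_0\}.$$
Thus $J=0$ means that $F$ still holds after the first negative sign is made positive. The next lemma refines the sign-flipping proof of FDR control by Barber et al. (2020). Soloff (2026) uses the same device for a different error rate.

**Lemma 3.** $\ \mathbb E\big[\mathbb 1_{F^c}\,|R^{\mathrm{BC}}\cap I_0|/j^*\big]\le\mathbb P(C)$.

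*Proof.* Let $\epsilon^i$ be $\epsilon$ with its $i$-th sign made positive. For $i\in I_0$, symmetry gives
$$\mathbb E\frac{\mathbb 1\{i\in R^{\mathrm{BC}}\}}{j^*}=\mathbb E\frac{\mathbb 1\{\epsilon_i=-,\ i\in R^{\mathrm{BC}}(\epsilon^i)\}}{j^*(\epsilon^i)},$$
where a fraction with zero numerator is zero.

Let $J'\le J$ be defined like $J$, but with $j$ restricted to $j\le N_p$. Suppose $i=x_h$. The $j$-th negative rank of $\epsilon^i$ is $x_j$ for $j<h$ and $x_{j+1}$ for $j\ge h$. Hence $i\in R^{\mathrm{BC}}(\epsilon^i)$ if and only if $h\le J'$, and in that case $j^*(\epsilon^i)=J'$.

Summing over $i\in I_0$, the left side of the lemma equals
$$\mathbb E\big[\,|I_0\cap\{x_1,\dots,x_{J'}\}|/(J'\vee1)\big].$$
The integrand is at most one and vanishes outside $C$. ∎

### 4.2 Spend the unused budget

By Lemma 3, each sign sequence outside $C$ has one unit of budget to spare. We use it to report the first $\tau$ variables at level $1/(w\tau)$, with a weight $w$ of up to $2$.

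Put $m=\lceil1/\alpha\rceil$, and let $\epsilon^{[k]}$ be $\epsilon$ with its first $\min\{k,p\}$ signs made positive. Step 4 below handles the case in which the number of signals is just below $m$, where $J=0$ is unlikely.

> **Algorithm 2: Extended BC-knockoff**
>
> **Input:** Level $\alpha$, integers $1\le a\le b$ and $t\ge0$, and knockoff statistics. **Output:** Rejection set $R$ and level $\tilde\alpha$.
>
> 1. If $R^{\mathrm{BC}}\ne\emptyset$, return $R=R^{\mathrm{BC}}$ and $\tilde\alpha=j^*/|R^{\mathrm{BC}}|$.
> 2. Compute $\tau=\tau_{a,b}$.
> 3. If $\tau<b$ or $t=0$, set $w=1+\mathbb 1\{J(\epsilon)=0\}$.
> 4. If $\tau=b$ and $t\ge1$, set $w=(1+2^{-t})\,\mathbb 1\{x_2\le m+t,\ J(\epsilon^{[m+t]})\le1\}$.
> 5. If $x_1>\tau$ and $w>0$, return $R=[\tau]$ and $\tilde\alpha=1/(w\tau)$. Otherwise return $R=\emptyset$ and $\tilde\alpha=\alpha$.

The rule in Section 1.3 is the truncation of Algorithm 2 with $a=b=\lceil1/(2\alpha)\rceil$ and $t=0$.

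**Theorem 3.** *For every $\alpha\in(0,1)$ and all parameters $a,b,t$, Algorithm 2 is post-hoc valid. Its truncation and its rounding both control the FDR at level $\alpha$ and always contain $R^{\mathrm{BC}}$.*

*Proof.* Containment holds because the level in step 1 is at most $\alpha$. Regard $\tau$ and $w$ as defined for all sign sequences. By Lemma 3, it suffices to prove that, for every $k$,
$$\mathbb E\big[w\,|I_0\cap[k]|\,\mathbb 1_F\,\mathbb 1\{\tau=k,\ x_1>k\}\big]\le\mathbb P(C^c,\ \tau=k).\tag{7}$$
We may assume that $n=|I_0\cap[k]|\ge1$ and that $\{\tau=k,\ x_1>k\}$ has positive probability. Then $k\le p$, and all non-null signs in $[k]$ are positive. Let $Q$ be the conditional law given $\{\tau=k,\ x_1>k\}$.

*Reduction to one inequality.* By blindness, given $\tau=k$, the $2^n$ possible patterns of the first $k$ signs are equally likely and independent of the later signs. The left side of (7) therefore equals $2^{-n}\mathbb P(\tau=k)\,n\,\mathbb E_Q[w\mathbb 1_F]$.

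Suppose $\epsilon$ has a negative sign in $[k]$ and $\epsilon^{[k]}\in F$. Then, for all $j\ge1$,
$$x_{j+1}(\epsilon)-j\le x_j(\epsilon^{[k]})-j<j/\alpha .$$
Thus $J(\epsilon)=0$ and $\epsilon\notin C$. Counting these $2^n-1$ patterns and the all-positive one, we obtain
$$\mathbb P(C^c,\ \tau=k)\ge2^{-n}\mathbb P(\tau=k)\big[(2^n-1)Q(F)+Q(C^c)\big].$$
It is now enough to show that
$$\mathbb E_Q[w\mathbb 1_F]\le Q(F)+Q(C^c).\tag{8}$$
Indeed, (8) and $w\le2$ give $n\,\mathbb E_Q[w\mathbb 1_F]\le(2n-1)Q(F)+Q(C^c)$, and $2n-1\le2^n-1$.

*The weight in step 3.* Here $w\mathbb 1_F\le\mathbb 1_F+\mathbb 1_{C^c}$ pointwise, since $\{J=0\}\subseteq C^c$. This proves (8).

*The weight in step 4.* Now $k=b$ and $t\ge1$. The event $\{\tau=b\}$ is either certain or says that a fixed block of signs is positive. Under $Q$, the signs are therefore independent, and each is fair or constant. Constant negative signs do not belong to $I_0$.

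Condition further on the signs after rank $m+t$, keeping the name $Q$. This fixes $J(\epsilon^{[m+t]})$. If that value exceeds $1$, then $w=0$ and (8) is trivial. Otherwise $J(\epsilon)\le1$, because making signs positive cannot decrease $J$. It follows that
$$F=\{x_1\le m\},\qquad C^c=\{x_2\le m\}\cup\{x_1\notin I_0\}.$$
With $A=\{x_1\le m,\ x_2\le m+t\}$, inequality (8) becomes
$$2^{-t}Q(A)\le Q(F\setminus A)+Q(C^c).\tag{9}$$
Let $Z$ count the negative signs among the first $m$ ranks. Then $A\subseteq\{Z\ge1\}$ and $\{Z\ge2\}\subseteq C^c$. Let $d$ be the first rank with a constant negative sign. There are three cases.

- **$d\le m$.** Either $x_1=d\notin I_0$ or $x_2\le m$. Hence $Q(C^c)=1$, and (9) holds.

- **$d>m+t$.** The signs at ranks $m+1,\dots,m+t$ are all positive with probability at least $2^{-t}$, independently of $Z$. Hence $Q(F\setminus A)\ge2^{-t}Q(Z=1)$. Together with $Q(C^c)\ge Q(Z\ge2)$, this gives (9).

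- **$m<d\le m+t$.** Let $h$ be the number of fair signs among the first $m$. Then $Q(A)\le1-2^{-h}$ and
$$Q(C^c)\ge Q(Z\ge2)+Q(x_1=d)\ge2^{-h}\big(2^h-1-h+2^{1-t}\big).$$
So (9) follows from $2^{-t}(2^h-3)\le2^h-1-h$. For $h\le1$, the left side is negative and the right side is zero. For $h\ge2$, use $2^{-t}\le1/2$ and $2h-1\le2^h$. ∎

**Example 1.** Apply the rule of Section 1.3 in $\mathcal L(s,0)$ with $s=\lceil1/(2\alpha)\rceil$ and $p\to\infty$. BC-knockoff has power $\mathbb P(F^c)$, and the new rule has power $\mathbb P(F^c)+\mathbb P(J=0)$. With $d=m-s$, the conditions for $j=1$ alone give $2^{-d}$ and $1-d2^{-d}$. The conditions for $j\ge2$ change these values by less than $0.01$ in the cases of Table 2.

*Table 2: Power with $\lceil1/(2\alpha)\rceil$ leading positive signals.*

| $\alpha$ | $s$ | BC-knockoff | Extended BC-knockoff |
|---|---|---|---|
| 0.20 | 3 | 0.26 | 0.50 |
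| 0.10 | 5 | 0.03 | 0.84 |
| 0.05 | 10 | 0.001 | 0.99 |

### 4.3 Full power from $1/(2\alpha)$ signals onwards

For $\alpha\le0.01$, choose
$$a=\lceil1/(2\alpha)\rceil,\qquad b=m-2\ell(m),\qquad t=\Big\lfloor\log_2\frac b{2\ell(m)}\Big\rfloor.\tag{10}$$
Since $m\ge6\ell(m)$ for $m\ge100$, we have $m/2\le a\le b$, $b\ge2m/3$ and $t\ge1$.

**Theorem 4.**

1. *With the parameters (10), the truncation of Algorithm 2 satisfies*
$$\pi(s,0)\ge1-12\,\ell(m)/m\qquad\text{for all }p\ge s\ge1/(2\alpha).$$
2. *Every nonempty output of a valid deterministic procedure has at least $1/(2\alpha)$ elements. For $s<1/(2\alpha)$, such a procedure has $\pi(s,0)\le\alpha/(1-2\alpha s)$.*
3. *With $a=1$ and $b,t$ as in (10), the rounding of Algorithm 2 attains the optimal limit $\pi(s,0)\to\min\{1,2c\}$ as $\alpha\to0$ and $\alpha s\to c\in(0,\infty)$.*

*Proof.* For part 1, note that a nonempty $R^{\mathrm{BC}}$ contains $[s]$, and that it is nonempty if $s\ge m$. So let $a\le s<m$, and write $\ell=\ell(m)$. We exclude four events.

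- The event $\tau>s$ has probability at most $2/m$, by Lemma 2.

- The event $\{\tau<b,\ J\ge1\}$ can occur only if $s<b+\ell(b)\le m-\ell$. Defining $G_j$ after rank $s$, we have $x_{j+1}-j=s+1+G_{j+1}$. Lemma 1 with $h=2$ and $d=1/\alpha-s-1>\ell-1$ bounds the probability by $12(2/3)^\ell\le12/m$.

- The signs at ranks $m+1,\dots,m+t$ are all positive with probability at most $2^{-t}\le4\ell/b\le6\ell/m$.

- The event $J(\epsilon^{[m+t]})\ge2$ has probability at most $16(2/3)^{m/2}\le1/m$. This is Lemma 1 for the signs after rank $m+t$, with $h=3$ and $d=2/\alpha-m-t-1\ge m/2$.

Suppose that none of these events occurs and that $R^{\mathrm{BC}}=\emptyset$. If $\tau<b$, then $w\tau=2\tau\ge1/\alpha$. If $\tau=b$, then $x_1\le m$ and $x_2\le m+t$, so $w\tau=(1+2^{-t})b\ge m$. In both cases $[\tau]$ survives truncation. By Lemma 2, $\tau\ge s-2\ell\ge s(1-4\ell/m)$. The total loss of power is at most $(15+10\ell)/m\le12\ell/m$.

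For part 2, suppose that $i\in R(\epsilon)$. Take $I_0=\{i\}$ and fix all other signs as in $\epsilon$. The FDR is then at least $1/(2|R(\epsilon)|)$, which proves the size bound. In $\mathcal L(s,0)$, every nonempty output therefore has FDP at least $1-2\alpha s$. Hence $\mathbb P(R\ne\emptyset)\le\alpha/(1-2\alpha s)$.

For part 3, we may again assume $s<m$. The four events still have vanishing probability, and outside them $\tau/s\to1$. If $R^{\mathrm{BC}}$ is empty, rounding keeps $[\tau]$ with probability at least $\min\{1,2\alpha\tau\}$. Theorem 2 gives the matching upper bound. ∎

Since $g(1)>1$, the case $\nu=0$ is the only one in which full power is asymptotically possible with fewer than $1/\alpha$ signals. It is also the only case in which the sharp threshold comes for free.

**Proposition 2.** *Fix $\nu\ge1$, and let $\alpha\to0$ with $\alpha s\to c\in(0,\infty)$. If valid procedures always contain $R^{\mathrm{BC}}$ and satisfy $\pi(s,\nu)\to1$, then $c\ge g(\nu)+36^{-(\nu+1)}$.*

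*Proof.* Theorem 2 gives $c\ge g(\nu)\ge9/8$. The maximizer $n$ in (6) is at least $\nu+2$, because
$$f_\nu(\nu+2)=\tfrac{\nu+2}2\big(1-2^{-\nu-1}\big)>\tfrac{\nu+1}2 .$$
In (6), we have $\varphi_j\to1$ for $j\le\nu$. BC-knockoff rejects whenever the first $m$ signs are positive, so $\liminf\varphi_{\nu+1}\ge(1-1/c)^{\nu+1}\ge9^{-(\nu+1)}$. The coefficient of $\varphi_{\nu+1}$ in (6) is at least $2^{-n}\ge4^{-(\nu+1)}$, and the claim follows. ∎

## 5 The best possible post-hoc level

### 5.1 A factor of two for independent signs

We now allow signals and nulls to be interleaved. Let $\mathbb P_q$ be the law under which the signs are independent and $\epsilon_i$ is negative with probability $q_i$, where $0\le q_1\le\dots\le q_p\le1/2$. Put
$$\rho_i=\frac{q_i}{1-q_i},\qquad\lambda_r=\min_{k\ge r}\frac{1+\rho_1+\dots+\rho_k}{k}.$$
The odds $\rho_i$ are the usual two-groups bound on the local false discovery rate of a positive sign. Thus $\lambda_r$ is a population version of the smallest knockoff estimate $(1+N_k)/P_k$ available for $r$ or more discoveries. The next theorem shows that its $1$ is needed by every procedure, up to a factor of two.

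**Theorem 5.** *Every post-hoc valid procedure satisfies*
$$\mathbb E_q\Big[\frac{\lambda_{|R|}}{\tilde\alpha}\,\mathbb 1\{R\ne\emptyset\}\Big]\le2,$$
*and the constant $2$ is sharp. In particular, every procedure valid at level $\alpha$ has $\mathbb P_q(|R|\ge r)\le2\alpha/\lambda_r$. The procedure of Fischer and Sechidis (2025), with an initial level below $1/p$, has $\mathbb E_q[\lambda_1\mathbb 1\{R\ne\emptyset\}/\tilde\alpha]\ge1$ for every $q$.*

*Proof.* Fix $i$. Make $i$ null, make each $j\ne i$ null independently with probability $2q_j$, and give all non-nulls positive signs. Let $\mathbb P^{(i)}$ be the resulting law of the signs. It differs from $\mathbb P_q$ only in that $\epsilon_i$ is fair, so $\mathbb P^{(i)}\ge\frac{1+\rho_i}2\mathbb P_q$.

Given the signs, $j\ne i$ is null with probability $\rho_j$ if $\epsilon_j=+$, and with probability one otherwise. Write $H=\mathbb 1\{R\ne\emptyset\}/(\tilde\alpha(|R|\vee1))$. Averaging (3) gives
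$$1\ge\mathbb E^{(i)}\Big[H\Big(\mathbb 1\{i\in R\}+\sum_{j\in R\setminus\{i\}}\rho_j\Big)\Big]\ge\frac12\,\mathbb E_q\Big[H\Big(\mathbb 1\{i\in R\}+\sum_{j\in R}\rho_j\Big)\Big].$$
The weights $u_i=(\lambda_1-\rho_i)_+$ sum to $\max_k\sum_{i\le k}(\lambda_1-\rho_i)=1$. Averaging over $i$ with these weights yields
$$\mathbb E_q\Big[H\sum_{j\in R}\max\{\lambda_1,\rho_j\}\Big]\le2 .$$
Among sets of size $r$, the sum is smallest for $R=[r]$. Let $k_0$ be the last index with $u_{k_0}>0$. The minimum defining $\lambda_1$ is attained at $k_0$. For $r\le k_0$, the smallest sum is $r\lambda_1=r\lambda_r$. For $r>k_0$, it is $1+\sum_{j\le r}\rho_j\ge r\lambda_r$. This proves the inequality, and the fixed-level bound follows because $\lambda_r$ is nondecreasing.

For sharpness, take $q_i=0$ for $i\le s$ and $q_i=1/2$ afterwards, so that $\lambda_s=1/s$. Theorem 1 with $\tau=s$ and $\nu_s=0$ always reports $[s]$ at level $1/(2s)$.

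With an initial level below $1/p$, the procedure of Fischer and Sechidis reports the initial run of $L$ positive signs at level $1/L$. Let $k$ attain $\lambda_1$, and let $\bar\rho$ be the mean of $\rho_1,\dots,\rho_k$. Then
$$\mathbb E_qL\ge\sum_{i=1}^k\prod_{j\le i}\frac1{1+\rho_j}\ge\sum_{i=1}^k(1+\bar\rho)^{-i}\ge\frac k{1+k\bar\rho}=\frac1{\lambda_1}.$$
The second step uses the arithmetic–geometric mean inequality and the ordering of the $\rho_j$. The third uses the geometric sum and $(1+\bar\rho)^k\ge1+k\bar\rho$. ∎

### 5.2 Derandomized knockoffs

Both constructions can be used in the derandomization scheme of Ren and Barber (2024). Return to the original $p$ variables. For each knockoff run, compute $(R,\tilde\alpha)$ as in Theorem 1 or Theorem 3, and set
$$E_i=\frac{p\,\mathbb 1\{i\in R\}}{\tilde\alpha\,(|R|\vee1)}.$$
By (3), the averages $\bar E_i$ over the runs satisfy $\sum_{i\in I_0}\mathbb E\bar E_i\le p$.

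The e-BH procedure (Wang and Ramdas, 2022) at level $\beta$ returns the largest set $R_\beta$ whose members all have $\bar E_i\ge p/(\beta|R_\beta|)$. Hence $\mathrm{FDP}(R_\beta)/\beta\le p^{-1}\sum_{i\in I_0}\bar E_i$ for all $\beta$ at once. As in Fischer and Sechidis (2025), the level $\beta$ may therefore be chosen post-hoc. The usual knockoff e-values never exceed $p$, so they cannot support $r$ discoveries at a level below $1/r$. The e-values above can reach $2p$, which permits the level $1/(2r)$.

## 6 Discussion

Exactly half of the $1/\alpha$ threshold is forced by the coin-flip property, and the other half can be removed without losing a discovery. When $\nu$ signals have negative signs, the sharp constant is $g(\nu)$ in place of $\nu+1$. This is consistent with Rajchert and Keich (2023), whose result concerns rules of the form (1) with a constant offset.

The error guarantees hold in finite samples for all configurations, but the sharp power statements concern leading signals and small $\alpha$. At conventional levels, the adaptive cutoff (5) discards too many ranks, and the fixed cutoff of Section 1.3 is the natural choice. The lower bounds do not restrict methods that use information beyond $W$, such as conditional calibration.

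Two questions remain open. Algorithm 2 is not monotone, because making a later sign positive can remove its additional discoveries. We do not know the best threshold among monotone improvements of BC-knockoff. Second, Theorem 2 and Proposition 2 place the threshold for uniform improvements in $(g(\nu),\nu+1]$ when $\nu\ge1$, and its exact value is unknown.
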